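\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}^{d-1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ext}{\overline{\operatorname{Ext}}}

\begin{document}
\title{On mobile sampling on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
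\maketitle

\begin{abstract}
We characterize the sampling sets for the Bernstein space $\B_\Omega$ over a convex body $\Omega\subset\R^d$ within a wide class of hypersurfaces. The class contains all unions of hyperplanes, the families of convex surfaces of subquadratic growth, and piecewise algebraic surfaces. Such a set fails to be sampling exactly when one of certain zonoids attached to it can be translated into $\Omega$. For dilations of a convex surface we obtain an explicit condition in every dimension, which confirms a conjecture of Rashkovskii, Ulanovskii and Zlotnikov. We also find the critical surface density for every convex spectrum.
\end{abstract}

\section{Mobile Sampling Problem}

Sampling theory asks when a signal with spectrum in a given set $\Omega\subset\R^d$ can be stably recovered from its values on a set $P$. Classically, $P$ is discrete. In the {\it mobile sampling problem} the values are recorded along curves or surfaces. For a hypersurface $P$ with surface measure $\sigma$, one looks for constants $A,B>0$ such that
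\begin{equation}\label{mobile}
A\|f\|_p^p\le\int_P|f|^p\,d\sigma\le B\|f\|_p^p,\quad\mbox{for every } f\in\PW^p_\Omega .
\end{equation}
For convex spectra, the following results are the closest to ours.

(i) Unnikrishnan and Vetterli \cite{UV} treated unions of at most $d$ families of equidistant parallel hyperplanes. General families of parallel lines are studied in \cite{GRUV}.

(ii) The critical sampling rate for spirals and concentric circles was found in \cite{BW} (sufficiency) and \cite{JNR} (necessity).

(iii) Rashkovskii, Ulanovskii and Zlotnikov \cite{RUZ} obtained necessary and sufficient conditions for sampling in $\B_\Omega=\PW^\infty_\Omega$ on three planar families: parallel lines, dilations of a convex curve, and translations of a circle. They conjectured that their theorem on dilations has an analogue in $\R^d$.

(iv) Jaye and Mitkovski \cite{JM} gave a sufficient condition in terms of surface density, for symmetric $\Omega$. The constant was improved in \cite{JMV}, and is known to be sharp for cubes, balls and some planar bodies.

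In this paper we prove the conjecture in (iii), for an arbitrary set of dilation factors. We then show that a single geometric criterion governs all three families in (iii) and many others, among them all polygonal and spline paths whose pieces have bounded degree and are not too short. Finally, we replace the threshold in (iv) by the exact one, for every convex body.

Sections 2--4 contain the definitions and Beurling's theorems. The results are stated in Section 5, and their consequences for $p<\infty$ in Section 6. Section 7 deals with dilations. In Section 8 we estimate the real zero sets of bandlimited functions. The general criterion is proved in Sections 9 and 10, and the theorem on surface density in Section 11.

\section{Bernstein and Paley--Wiener spaces}

We use the Fourier transform $\hat f(\xi)=\int e^{-2\pi i\la x,\xi\ra}f(x)\,dx$. The spectrum of $f$ is the support of $\hat f$.

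\begin{Def}
For a compact set $\Omega\subset\R^d$, the Bernstein space $\B_\Omega$ is the space of bounded continuous functions with spectrum in $\Omega$, with the norm $\|\cdot\|_\infty$. For $1\le p<\infty$, we set $\PW^p_\Omega:=\B_\Omega\cap L^p(\R^d)$.
\end{Def}

Throughout, $\Omega$ is a {\it convex body}, that is, a compact convex set with non-empty interior. The following facts are standard, see \cite{OU}. Every $f\in\B_\Omega$ is entire, and
\begin{equation}\label{growth}
|f(x+iy)|\le\|f\|_\infty\exp\Big(2\pi\max_{\xi\in\Omega}\la\xi,-y\ra\Big),\quad x,y\in\R^d .
\end{equation}
Bernstein's inequality $\|\nabla f\|_\infty\le C_\Omega\|f\|_\infty$ holds. A bounded sequence in $\B_\Omega$ has a subsequence which converges locally uniformly to an element of $\B_\Omega$. A translation of $\Omega$ multiplies all functions by one exponential, so it does not affect sampling.

\section{Notations}

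We write $B_r(x)$ for the closed ball of radius $r$ centered at $x$, and set $B_r:=B_r(0)$ and $\Omega_\eps:=\Omega+B_\eps$. The volume of the unit ball of $\R^d$ is $\omega_d$. By $\sigma$ we denote the $(d-1)$-dimensional Hausdorff measure, defined through coverings by balls as in \cite{JM}. On rectifiable sets it is the usual area. The set of zeros of $f$ in $\R^d$ is $N(f)$, and
$$H(u,a):=\{x:\la x,u\ra=a\},\quad u\in\Sp,\ a\in\R .$$

The support function of a compact convex set $K$ is $h_K$. We say that $K$ {\it fits into} $\Omega$ if some translate of $K$ lies in $\Omega$. A finite positive measure $\mu$ on $\Sp$ generates the {\it zonoid} $Z_\mu$, the convex set with support function
$$h_{Z_\mu}(\theta)=\frac12\int|\la u,\theta\ra|\,d\mu(u).$$
If $\mu=\sum\tau_j\delta_{u_j}$, then $Z_\mu$ is the Minkowski sum of the segments $\tau_j[-u_j/2,u_j/2]$. For convex geometry we refer to \cite{Sch}.

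\section{Sampling in $\B_\Omega$}

\begin{Def}
A set $P\subset\R^d$ is a sampling set (SS) for $\B_\Omega$ if there is $C$ such that $\|f\|_\infty\le C\sup_P|f|$ for all $f\in\B_\Omega$.
\end{Def}

A set $\La\subset\R$ is uniformly discrete (u.d.) if the distances between its points are bounded away from zero. Its lower uniform density is
$$D^-(\La):=\lim_{r\to\infty}\inf_{x\in\R}\frac{\#(\La\cap[x,x+r])}{r}.$$
If the same limit is obtained with $\sup$ in place of $\inf$, we say that $\La$ has a uniform density.

\begin{theorem}[Beurling \cite{Be}]\label{tB}
Let $I$ be a compact interval. A subset of $\R$ is an SS for $\B_I$ exactly when it has a u.d. subset $\La$ with $D^-(\La)>|I|$.
\end{theorem}

Sets $P_n\subset\R^d$ converge {\it weakly} to a closed, possibly empty, set $E$ if $\dist(x,P_n)\to\dist(x,E)$ for every $x$. Every sequence of sets has a weakly convergent subsequence. Let $W(P)$ be the collection of weak limits of translates of $P$. It is translation invariant, and $W(E)\subset W(P)$ for $E\in W(P)$. If $P_n\to E$ and $g$ is continuous and vanishes at infinity, then
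\begin{equation}\label{usc}
\limsup_{n\to\infty}\sup_{P_n}|g|\le\sup_E|g| .
\end{equation}

The next statement is also due to Beurling \cite{Be}. We include a short proof.

\begin{proposition}\label{pW}
For $P\subset\R^d$, $d\ge1$, the following are equivalent:

{\rm(a)} $P$ is not an SS for $\B_\Omega$;

{\rm(b)} for every $\eps>0$, $P$ is not an SS for $\B_{\Omega_\eps}$;

{\rm(c)} some non-zero $f\in\B_\Omega$ vanishes on some $E\in W(P)$.
\end{proposition}

{\it Proof.} Clearly, (a) implies (b). Given (b), take $f_n\in\B_{\Omega_{1/n}}$ and points $x_n$ with $\|f_n\|_\infty=1$, $|f_n(x_n)|\ge1/2$ and $\sup_P|f_n|\le1/n$. Passing to limits of $f_n(x_n+\cdot)$ and $P-x_n$, we get (c).

Given (c), we may assume that $f(0)=1$ and $B_\delta\subset\Omega$. Let $\psi$ be a Schwartz function with spectrum in $B_\delta$ and $\psi(0)=1$. The functions $f((1-1/n)x)\psi(x/n)$ belong to $\B_\Omega$, vanish at infinity, equal $1$ at the origin, and converge to $f$ pointwise and boundedly. Hence their restrictions to $E$ tend to zero weakly in $C_0(E)$. By Mazur's theorem, some of their convex combinations are arbitrarily small on $E$. Now (\ref{usc}) gives (a). \hfill$\Box$

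\section{Results}

From now on, $\Omega$ is a convex body in $\R^d$ and $d\ge2$.

\subsection{Dilations of a convex surface}

Let $D\subset\R^d$ be a convex body with the origin in its interior. Let $D^o$ be its polar body, and $\Ext(D^o)$ the closure of the set of extreme points of $D^o$. For an arbitrary set $Q\subset(0,\infty)$, put
$$Q\partial D:=\bigcup_{q\in Q}q\,\partial D,\qquad d^-(Q):=\sup\{D^-(\La):\La\subset Q\cup(-Q),\ \La\mbox{ is u.d.}\}.$$

\begin{theorem}\label{tD}
The set $Q\partial D$ is an SS for $\B_\Omega$ if and only if
\begin{equation}\label{dil}
d^-(Q)\,v\notin\Omega-\Omega,\quad\mbox{for every } v\in\Ext(D^o).
\end{equation}
If $d^-(Q)=\infty$, the condition is understood to hold.
\end{theorem}

For $d=2$ and u.d. $Q$, this is \cite[Theorem 3]{RUZ}. The cases of a ball and of a polytope in $\R^d$ are announced in \cite[Section 12]{RUZ}.

\subsection{General hypersurfaces}

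We attach to every set a collection of zonoids. They record how the set can be covered by evenly spread hyperplanes.

\begin{Def}\label{dZ}
Let $P\subset\R^d$. A zonoid $Z_\mu$ belongs to $\ZZ(P)$ if there exist radii $R_n\to\infty$, sets $E_n\in W(P)$, and finite families $\A_n$ of hyperplanes meeting $B_{R_n}$, such that the hyperplanes of $\A_n$ cover $E_n\cap B_{R_n}$, and
\begin{equation}\label{equi}
\frac1{R_n}\sum_{H(u,a)\in\A_n}\varphi\Big(u,\frac a{R_n}\Big)\to\int_{\Sp}\int_{-1}^1\varphi(u,a)\,da\,d\mu(u)
\end{equation}
for every continuous $\varphi$ satisfying $\varphi(-u,-a)=\varphi(u,a)$.
\end{Def}

Thus $d\mu(u)$ is the number of hyperplanes with normal $u$ per unit length. The collection $\ZZ(P)$ may be empty.

\begin{Def}
{\rm1.} Let $k\in\N$. A point $y\in P$ is a $k$-flat point of $P$ if there is a hyperplane $H\ni y$ such that $\dist(z,P)\le1/k$ for all $z\in H\cap B_k(y)$.

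{\rm2.} A set $X\subset\R^d$ is sparse if $X\cap B_R$ can be covered by $o(R^d)$ unit balls as $R\to\infty$. It is uniformly sparse if this holds for $X\cap B_R(x)$, uniformly in $x$.
\end{Def}

We consider sets $P$ of three types.

\smallskip
(A) {\it Asymptotically flat sets.} For every $k$, the points of $P$ which are not $k$-flat form a uniformly sparse set. Examples are the Archimedes spiral and an arbitrary union of hyperplanes.

\smallskip
(B) {\it Families of convex surfaces.} The set $P$ is the union of a family of boundaries of closed convex sets, and the number of them which meet $B_R(x)$ is $o(R^2)$, uniformly in $x$. The surfaces need not be similar, nested, smooth or bounded.

\smallskip
(C) {\it Piecewise algebraic sets.} There is $m$ such that every $y\in P$ is a zero of a real polynomial $p\not\equiv0$ of degree at most $m$ satisfying
\begin{equation}\label{patch}
\sigma\big(P\cap N(p)\cap B_r(y)\big)\ge r^{d-1}/m,\quad 0<r\le1/m .
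\end{equation}
Examples are any union of spheres with radii bounded below and, in the plane, any union of algebraic arcs with degrees bounded above and diameters bounded below.

\smallskip
Our main result is the following.

\begin{theorem}\label{tM}
Let $P$ be a finite union of sets of types {\rm(A)}, {\rm(B)} and {\rm(C)}. Then $P$ is an SS for $\B_\Omega$ if and only if no zonoid from $\ZZ(P)$ fits into $\Omega$.

The condition is necessary for every set $P\subset\R^d$.
\end{theorem}

For u.d. $Q$, the set $Q\partial D$ is of type (B), and Theorem \ref{tD} is the explicit form of this criterion. Here are two more explicit cases.

\begin{corollary}\label{cM}
{\rm(i)} Let $u_1,\dots,u_J$ be pairwise non-parallel unit vectors, and let $\La_1,\dots,\La_J\subset\R$ be u.d. sets. Assume that the $u_j$ are linearly independent, or that every $\La_j$ has a uniform density. The union of the hyperplanes $H(u_j,a)$, $a\in\La_j$, $1\le j\le J$, is an SS for $\B_\Omega$ if and only if
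$$Z:=\sum_{j=1}^J D^-(\La_j)\,[-u_j/2,u_j/2]$$
does not fit into $\Omega$.

{\rm(ii)} A union $P$ of spheres whose radii lie between two positive constants is an SS for $\B_\Omega$ if and only if $P+B_r=\R^d$ for some $r$.
\end{corollary}

Part (i) with $J=1$ and part (ii) contain Theorems 2 and 4 of \cite{RUZ}. The condition in (i) appears in \cite{UV} for equidistant families, where its sufficiency is obtained for $J\le d$.

\subsection{Surface density}

Let $\kappa\ge1$. As in \cite{JM}, we call a closed set $\Gamma$ {\it $\kappa$-regular} if $\sigma(\Gamma\cap B_r(x))\le(\kappa+o(1))\,\omega_{d-1}r^{d-1}$ as $r\to0$, uniformly in $x$. Put
$$D^-_\sigma(\Gamma):=\liminf_{R\to\infty}\inf_x\frac{\sigma(\Gamma\cap B_R(x))}{\omega_dR^d},\qquad
\Delta(\Omega):=\max\{\mu(\Sp):Z_\mu\mbox{ fits into }\Omega\}.$$

\begin{theorem}\label{tS}
{\rm(i)} If $\Gamma$ is $\kappa$-regular and $D^-_\sigma(\Gamma)>\kappa\Delta(\Omega)$, then $\Gamma$ is an SS for $\B_\Omega$ and satisfies {\rm(\ref{mobile})} for every $1\le p<\infty$.

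{\rm(ii)} For every $\delta>0$, there is a $1$-regular set $\Gamma$ with $D^-_\sigma(\Gamma)>\Delta(\Omega)-\delta$ on which a non-zero Schwartz function with spectrum in $\Omega$ vanishes.
\end{theorem}

In \cite{JMV}, part (i) is proved for symmetric $\Omega$ with $A_d\,w(\Omega)$ in place of $\Delta(\Omega)$, where $w$ is the mean width and $A_d=d\omega_d/(2\omega_{d-1})$. Averaging $h_{Z_\mu}$ over the sphere gives $\mu(\Sp)=A_d\,w(Z_\mu)$. The mean width is strictly monotone. Hence $\Delta(\Omega)\le A_d\,w(\Omega)$, with equality exactly when $\Omega$ is a translate of a zonoid. So the threshold of \cite{JMV} is sharp for every symmetric planar body, but not, for instance, for the octahedron.

\subsection{Remarks}

1. For $d\ge3$, the closure in (\ref{dil}) cannot be omitted. Let $D^o\subset\R^3$ be the convex hull of the unit circle in the plane $x_3=0$ and the four points $(\pm1,0,\pm1)$. Let $Q=\N$, and let $2\Omega$ be the convex hull of $B_{1/2}$ and $(\pm1,0,0)$. Then $\Omega-\Omega$ meets $\partial D^o$ only at $(\pm1,0,0)$. These points are not extreme, but they are limits of extreme points. So $Q\partial D$ is not an SS for $\B_\Omega$.

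2. The criterion of Theorem \ref{tM} is not sufficient for arbitrary hypersurfaces. The zero set $P$ of $\cos2\pi x_1+\cos2\pi x_2-1$ is a periodic family of strictly convex analytic ovals (in $\R^d$, of cylinders over them). It is not an SS for $\B_{B_1}$. On the other hand, finitely many lines cannot cover an oval, so $\ZZ(P)=\emptyset$. Thus in (B) one cannot replace $o(R^2)$ by $O(R^2)$, and in (C) one cannot replace algebraic pieces by analytic ones.

3. Describing a family of hyperplanes by a zonoid is a classical idea in stochastic geometry \cite{Mat}. For entire functions with regularly distributed plane zeros, see \cite{Pa}.

\section{Sampling in $\B_\Omega$ versus Mobile Sampling in $\PW^p_\Omega$}

The passage to $p<\infty$ is standard, cf. \cite[Theorem 5]{RUZ} and \cite{JNR,JM}.

\begin{corollary}\label{cP}
Let $1\le p<\infty$, and let $P$ be a Borel set as in Theorem {\rm\ref{tM}}. Assume that $\sup_{x}\sigma(P\cap B_1(x))<\infty$ and that $\inf_{x\in P}\sigma(P\cap B_r(x))>0$ for every $r>0$.

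{\rm(i)} If no zonoid from $\ZZ(P)$ fits into $\Omega$, then {\rm(\ref{mobile})} holds.

{\rm(ii)} If some zonoid from $\ZZ(P)$ fits into the interior of $\Omega$, then {\rm(\ref{mobile})} fails.
\end{corollary}

{\it Proof.} (i) The upper bound in (\ref{mobile}) is the Plancherel--P\'olya inequality. By Theorem \ref{tM} and Proposition \ref{pW}, $P$ is an SS for some $\B_{\Omega_\eps}$. Bernstein's inequality and the lower bound on $\sigma$ then give
\begin{equation}\label{infp}
\|g\|_\infty^p\le C\int_P|g|^p\,d\sigma,\quad g\in\B_{\Omega_\eps}.
\end{equation}
Let $\psi$ be a Schwartz function with spectrum in $B_\eps$ and $\psi(0)=1$. For $f\in\PW^p_\Omega$, apply (\ref{infp}) to $g=f\,\psi(\cdot-x)$, use $|f(x)|\le\|g\|_\infty$, and integrate in $x$. This gives the lower bound in (\ref{mobile}).

(ii) The zonoid fits into a convex body $\Omega'$ with $\Omega'_\eps\subset\Omega$ for some $\eps>0$. Hence a non-zero $f\in\B_{\Omega'}$ vanishes on a weak limit of translates $P-x_n$. Then $f\psi\in\PW^p_\Omega$ and $\int_{P-x_n}|f\psi|^p\,d\sigma\to0$. \hfill$\Box$

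\medskip
We do not decide the remaining borderline case for $p<\infty$. For $1<p<\infty$ it cannot be decided by $\ZZ(P)$. Indeed, the sets $\Z\times\R^{d-1}$ and $(\Z\setminus\{0\})\times\R^{d-1}$ have the same zonoids, and only the first satisfies (\ref{mobile}) for $\Omega=[-1/2,1/2]^d$.

\section{Proof of Theorem \ref{tD}}

Put $P:=Q\partial D$ and $\rho:=h_{D^o}$. The function $\rho$ is convex, Lipschitz and positively homogeneous, and $P=\{x:\rho(x)\in Q\}$.

\subsection{Sufficiency}

Assume (\ref{dil}). By compactness, there is $0<\tau<d^-(Q)$ such that $\tau v\notin\Omega-\Omega$ for all $v\in\Ext(D^o)$. There are a u.d. set $Q_0\subset Q$ and a constant $C$ such that every interval $I\subset[0,\infty)$ contains at least $\tau|I|-C$ points of $Q_0$.

Suppose that $P$ is not an SS. Then a non-zero $f\in\B_\Omega$ vanishes on a weak limit of translates $P-x_n$. Choose extreme points $v_n$ of $D^o$ with $\la v_n,x_n\ra=\rho(x_n)$. We may assume that $v_n\to v\in\Ext(D^o)$.

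Fix $\theta$ with $\la v,\theta\ra>0$, and a point $y$ with $f(y)\ne0$. For $T>0$ we have
$$\rho(x_n+y+T\theta)-\rho(x_n+y)\ge T\la v_n,\theta\ra+\la v_n,y\ra-\rho(y).$$
Hence $\rho(x_n+y+t\theta)\in Q_0$ for at least $\tau T\la v_n,\theta\ra-C'$ values of $t\in[0,T]$, where $C'$ does not depend on $n$ or $T$. Since $\rho$ is Lipschitz, these values can be chosen separated uniformly in $n$. Letting $n\to\infty$, we see that $F(t):=f(y+t\theta)$ has at least $\tau T\la v,\theta\ra-C'$ zeros in $[0,T]$.

By the Cartwright--Levinson theorem \cite[Lecture 17]{Le}, a non-zero function from $\B_{[a,b]}$ has at most $(b-a+o(1))T$ zeros in $[0,T]$. The spectrum of $F$ lies in $[-h_\Omega(-\theta),h_\Omega(\theta)]$. Therefore
$$\tau\la v,\theta\ra\le h_{\Omega-\Omega}(\theta).$$
This is trivially true also when $\la v,\theta\ra\le0$. Thus $\tau v\in\Omega-\Omega$, a contradiction.

\subsection{Necessity}

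If (\ref{dil}) fails, there are $v\in\Ext(D^o)$ and a positive $\tau\ge d^-(Q)$ with $\tau v\in\Omega-\Omega$. By Theorem \ref{tB}, the set $S:=Q\cup(-Q)\cup[-1,1]$ is not an SS for $\B_{[-\tau/2,\tau/2]}$. So a non-zero function $g$ from this space vanishes on a weak limit $Q'$ of translates $S-t_n$. Since $g$ cannot vanish on an interval, $|t_n|\to\infty$. By symmetry, we may assume that $t_n\to+\infty$.

Let $v'$ be an exposed point of $D^o$. Then $\rho$ is differentiable at some $w\in\partial D$ with $\nabla\rho(w)=v'$. Consequently,
$$\rho(t_nw+x)-t_n\to\la v',x\ra$$
locally uniformly in $x$. It follows that every weak limit of a subsequence of $P-t_nw$ lies in $\{x:\la v',x\ra\in Q'\}$. The function $g(\la v',x\ra)$ vanishes on this set, and its spectrum lies in the segment $[-\tau v'/2,\tau v'/2]$.

By Straszewicz's theorem \cite[Section 1.4]{Sch}, $v$ is a limit of exposed points. So, given $\eps>0$, we can choose $v'$ for which this segment fits into $\Omega_\eps$. By Proposition \ref{pW}, $P$ is not an SS for any $\B_{\Omega_\eps}$, and hence not for $\B_\Omega$. \hfill$\Box$

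\section{Real Zero Sets}

If $f\not\equiv0$ is entire, the real analytic set $N(f)$ is countably $(d-1)$-rectifiable and has a unit normal $n(x)$ at $\sigma$-almost every point. We call $\chi\in C^2_c(\R^d)$ a {\it weight} if $\chi\ge0$ and $\int\chi=1$, and we put $\chi_R(x):=R^{-d}\chi(x/R)$.

\begin{theorem}\label{tZ}
Let $f\in\B_\Omega$, $f\not\equiv0$, let $\chi$ be a weight, and let $\eps>0$. For all large $R$, the zonoid with support function
$$h_R(\theta):=\frac12\int_{N(f)}\chi_R(x)\,|\la n(x),\theta\ra|\,d\sigma(x)$$
fits into $\Omega_\eps$.
\end{theorem}

For symmetric $\Omega$, an estimate of this kind is implicit in the proof of \cite[Proposition 3.1]{JMV}, before the integration over directions. For general $\Omega$ one has to find the translation, and it comes from the phase of $f$.

We need two lemmas. Both rest on the Poisson inequality: if $F\not\equiv0$ is entire, $\tau\in\R$ and $|F(t+is)|\le e^{\tau s}$ for all $s\ge0$, then
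\begin{equation}\label{poisson}
\log|F(t+is)|\le\tau s+(\Pi_s*\log|F|)(t),\qquad\Pi_s(t):=\frac{s}{\pi(s^2+t^2)},\ s>0 .
\end{equation}
The first lemma goes back to Ronkin, see \cite[Section 4]{JM}.

\begin{lemma}\label{lLog}
If $f\in\B_\Omega$ and $0<\|f\|_\infty\le1$, then $\int_{B_R}\big|\log|f|\big|\,dx=o(R^{d+1})$.
\end{lemma}

{\it Proof.} We may assume that $f(0)\ne0$. Fix $s>0$ so small that $|f(is\theta)|\ge|f(0)|/2$ for all $\theta\in\Sp$. By (\ref{growth}) and (\ref{poisson}), the integrals $\int|\log|f(t\theta)||\,(s^2+t^2)^{-1}dt$ are bounded uniformly in $\theta$. Integrating over $\theta$, we see that $(1+|x|)^{-d-1}\log|f(x)|$ is integrable on $\R^d$. The lemma follows by dominated convergence. \hfill$\Box$

\begin{lemma}\label{l1d}
Let $F$ be as in {\rm(\ref{poisson})}, and let $\phi\in C^2_c(\R)$, $\phi\ge0$. Then
$$\pi\sum_{F(t)=0}\phi(t)\le\tau\int\phi+\int\phi\,\Imm\frac{F'}F+2\sqrt{\|\phi\|_\infty\|\phi''\|_\infty}\int_{\supp\phi}\big|\log|F|\big| .$$
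\end{lemma}

{\it Proof.} Put $I(s):=\int\phi(t)\log|F(t+is)|\,dt$. Write $F(z)=G(z)\prod_j(z-t_j)$, where the $t_j$ are real and $G$ has no zeros near $\supp\phi$. On the real line $\Imm(G'/G)=\Imm(F'/F)$ away from the $t_j$. Since $\int_\R\frac12\log(1+t^{-2})\,dt=\pi$, we get
$$I'(0+)=\pi\sum_j\phi(t_j)-\int\phi\,\Imm\frac{F'}F .$$
On the other hand, (\ref{poisson}) gives
$$I(s)-I(0)\le\tau s\int\phi+\int(\Pi_s*\phi-\phi)\log|F| .$$
Outside $\supp\phi$, the last integrand is non-positive. Everywhere,
$$|\Pi_s*\phi-\phi|\le\frac s{2\pi}\int\min\big(4\|\phi\|_\infty,\|\phi''\|_\infty t^2\big)\frac{dt}{t^2}\le2s\sqrt{\|\phi\|_\infty\|\phi''\|_\infty}.$$
Divide by $s$ and let $s\to0$. \hfill$\Box$

\medskip
{\it Proof of Theorem \ref{tZ}.} We may assume that $\|f\|_\infty=1$. First we check that $\Imm(\nabla f/f)$ is locally integrable on $\R^d$. Fix $x_0\in\R^d$ and a direction $\theta$ such that $f(x_0+t\theta)\not\equiv0$. By the Weierstrass preparation theorem, near $x_0$ the function $f$ is the product of a zero-free function and a monic polynomial in the coordinate along $\theta$. Since $\int_\R|\Imm(t-\zeta)^{-1}|\,dt\le\pi$ for every $\zeta\in\C$, the function $\Imm(\partial_\theta f/f)$ is integrable near $x_0$. Such directions span $\R^d$, which proves the claim. So we may define
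$$\xi_R:=\frac1{2\pi}\int\chi_R\,\Imm\frac{\nabla f}f\,dx\in\R^d .$$

Fix $\theta\in\Sp$. For almost every $y\in\theta^\perp$, Lemma \ref{l1d} applies to $F(z)=f(y+z\theta)$ and $\phi(t)=\chi_R(y+t\theta)$, with $\tau=2\pi h_\Omega(-\theta)$. Integrate the resulting inequality over $y$. By the area formula \cite{Fe} for the projection of $N(f)$ onto $\theta^\perp$, the left-hand side becomes $2\pi h_R(\theta)$. Thus
$$h_R(\theta)\le h_\Omega(-\theta)+\la\xi_R,\theta\ra+\frac C{R^{d+1}}\int_{B_{CR}}\big|\log|f|\big|\,dx,$$
where $C$ depends only on $\chi$. By Lemma \ref{lLog}, the last term is at most $\eps$ for large $R$. Replacing $\theta$ by $-\theta$, we get $h_R(\theta)+\la\xi_R,\theta\ra\le h_\Omega(\theta)+\eps$. So the zonoid translated by $\xi_R$ lies in $\Omega_\eps$. \hfill$\Box$

\section{Auxiliary Results for the Proof of Theorem \ref{tM}}

We need three lemmas. The first says that the maximum of a bandlimited function can be moved off any sparse set, without losing zeros. For bounded sets, compare \cite[Lemma 3]{RUZ}.

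\begin{lemma}\label{lAv}
Let $f\in\B_\Omega$, $f\not\equiv0$, let $X$ be sparse, and let $\eps>0$. There is a non-zero $g\in\B_{\Omega_\eps}$ which vanishes on $N(f)$ and attains its maximum modulus at a point outside $X$.
\end{lemma}

\begin{lemma}\label{lCurv}
Let $S$ be the boundary of a closed convex set, or let $S=N(p)$, where $p$ is a real polynomial of degree at most $m$, irreducible over $\C$. In any ball of radius $R\ge1$, the points of $S$ which are not $k$-flat can be covered by $CR^{d-2}$ unit balls. The constant $C$ depends only on $d$, $k$ and $m$.
\end{lemma}

In particular, every set of type (B) is of type (A).

\begin{lemma}\label{lFlat}
Let $P$ be as in Theorem {\rm\ref{tM}}, and let a non-zero $f\in\B_\Omega$ vanish on $E\in W(P)$. For every $k$, the points of $E$ which are not $k$-flat points of $N(f)$ form a sparse set.
\end{lemma}

\subsection{Proof of Lemma \ref{lAv}}

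Assume that $\|f\|_\infty=1$. Fix a Schwartz function $\psi$ with compact spectrum such that $|\psi|\ge1$ on $[0,1]^d$. Choose $L$ so that $|\psi|\le4^{-d}$ outside $B_L$. For $\eta>0$ and large $R$, put $n:=\lfloor\eta R\rfloor$ and
$$g(x):=f(x)\,T(x)\,\psi(x/R)^n,\qquad T(x):=\sum_{j\in\{0,\dots,n\}^d}c_je^{2\pi i\la j,x\ra/R}.$$
We fix $\eta$ so small that $g\in\B_{\Omega_\eps}$ for all $R$ and all $c_j$. Then $\|\nabla g\|_\infty\le M\|g\|_\infty$, with $M$ independent of $R$.

Since $X$ is sparse, there is a set $Y$ of $o(R^d)$ points such that $X\cap B_{LR}\subset Y+B_{1/(2M)}$. For large $R$ we have $(n+1)^d>\#Y$. Hence we can choose $T$ vanishing on $Y$, with $\|T\|_\infty=1$. Then
$$|g|\le\|g\|_\infty/2\ \mbox{ on } X\cap B_{LR},\qquad|g|\le4^{-dn}\ \mbox{ outside } B_{LR}.$$

Mahler's inequality \cite{Ma} states that
$$\sum_j|c_j|\le2^{dn}\exp\Big(R^{-d}\int_{[0,R]^d}\log|T|\Big).$$
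Since $\sum|c_j|\ge1$, this and Lemma \ref{lLog} show that the mean of $\log|g|$ over $[0,R]^d$ is at least $-dn\log2-o(R)$. Therefore $\|g\|_\infty>4^{-dn}$ for large $R$, and the maximum of $|g|$ is attained in $B_{LR}\setminus X$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lCurv}}

1. {\it Convex surfaces.} Let $K$ be a compact convex set and $\rho:=\dist(\cdot,K)$. The function $\rho$ is convex, so its Laplacian $\nabla^2\rho$ is non-negative. Call $y\in\partial K$ {\it bad} if $\rho>1/k$ somewhere on $H\cap B_k(y)$, for some hyperplane $H$ supporting $K$ at $y$. We claim that there are $L,c>0$, depending only on $d$ and $k$, such that
\begin{equation}\label{lap}
\int_{B_L(y)\setminus K}\nabla^2\rho\ge c,\quad\mbox{for every bad point } y .
\end{equation}
If not, then after rigid motions we get sets $K_n\subset\{x_d\le0\}$ containing the origin, such that $\rho_n>1/k$ somewhere on $\{x_d=0\}\cap B_k$, while $\int_{B_n\setminus K_n}\nabla^2\rho_n\to0$. A subsequence of $\rho_n$ converges locally uniformly to a function $\rho_\infty$. In the half-space $x_d>0$ it is convex and harmonic, hence affine. Since $x_d\le\rho_\infty(x)\le|x|$, we get $\rho_\infty(x)=x_d$ for $x_d\ge0$. This contradiction proves (\ref{lap}).

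Let $s(t)$ be the area of $\{\rho=t\}$. By the divergence theorem,
$$\int_{0<\rho\le L}\nabla^2\rho=s(L)-s(0+).$$
By Steiner's formula, the right-hand side is a linear combination of the intrinsic volumes $V_0(K),\dots,V_{d-2}(K)$, with positive coefficients depending on $L$ and $d$. If $K$ lies in a ball of radius $2R$, it is therefore at most $CR^{d-2}$. By (\ref{lap}), every $3L$-separated set of bad points has at most $CR^{d-2}/c$ elements.

Now let $S=\partial K_0$, where $K_0$ is closed and convex, and apply this to $K=K_0\cap B_{2R}(x)$. Suppose that $y\in S\cap B_R(x)$ is not bad for $K$, and let $H$ support $K_0$ at $y$. The points of $H\cap B_k(y)$ lie within $1/k$ of $K_0$ and are not interior to $K_0$. So they lie within $1/k$ of $S$, and $y$ is a $k$-flat point of $S$.

\smallskip
2. {\it Algebraic surfaces.} Put $\delta:=1/(2k^2)$, and fix a finite $\delta/4$-net $\mathcal V$ in $\Sp$. Let $\Sigma$ be the union of the sets $N(p)\cap N(\partial_vp)$ over those $v\in\mathcal V$ for which $\partial_vp\not\equiv0$. It contains every point of $S$ at which $\nabla p=0$. Since $p$ is irreducible, each of these sets has dimension at most $d-2$.

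By Wongkew's theorem \cite{Wo}, if a real variety of dimension at most $d-2$ is defined by polynomials of degree at most $m$, then the unit neighbourhood of its intersection with a ball of radius $R\ge1$ has volume at most $C(d,m)R^{d-2}$. So it suffices to show that every $y\in S$ with $\dist(y,\Sigma)>2k$ is $k$-flat.

The component of $S\cap\operatorname{int}B_{2k}(y)$ containing $y$ is a smooth hypersurface, closed in the open ball. On this component, $\la v,\nabla p\ra$ has a constant sign (possibly zero) for every $v\in\mathcal V$. If $n,n'$ are unit vectors with $|n-n'|\ge\delta$, then any $v\in\mathcal V$ within $\delta/4$ of $(n-n')/|n-n'|$ satisfies $\la v,n\ra>0>\la v,n'\ra$. Hence the unit normal $\nabla p/|\nabla p|$ stays within $\delta$ of its value at $y$.

Let $H$ be the tangent hyperplane at $y$, and let $z\in H\cap B_k(y)$. By the implicit function theorem, the segment $[y,z]$ lifts to a curve on $S$ whose slope over $H$ is at most $2\delta$. This curve stays inside the ball and ends within $2\delta k=1/k$ of $z$. \hfill$\Box$

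\subsection{Proof of Lemma \ref{lFlat}}

Let $P-x_n\to E$. A weak limit of a finite union is a union of weak limits of its parts. So it suffices to treat types (A) and (C) separately.

\smallskip
1. {\it Type {\rm(A)}.} Let $X$ be the set of points of $P$ which are not $2k$-flat. We may assume that $X-x_n\to X'$. Since $X$ is uniformly sparse, $X'$ is sparse. Every $y\in E\setminus X'$ is a limit of $2k$-flat points of $P-x_n$. A limit of the corresponding hyperplanes shows that $y$ is a $k$-flat point of $E$, and hence of $N(f)$.

\smallskip
2. {\it Type {\rm(C)}.} Let $y\in E$, and let $y_n\in P-x_n$ tend to $y$. Let $p_n$ be polynomials satisfying (\ref{patch}) for $P-x_n$ at $y_n$, with coefficient vectors of norm one. Along a subsequence, $p_n\to p\not\equiv0$, and the sets $S_n:=(P-x_n)\cap N(p_n)$ converge weakly to a set $S\subset E\cap N(p)$.

We claim that $\sigma(S\cap B_{2r}(y))>0$ for every $0<r\le1/m$. Otherwise, this compact set can be covered by finitely many open balls whose radii $r_i$ have arbitrarily small $\sum r_i^{d-1}$. For large $n$, these balls cover $S_n\cap B_r(y_n)$. By Crofton's formula, the area of $N(p_n)$ in a ball of radius $r_i$ is at most $C(d,m)r_i^{d-1}$. This contradicts (\ref{patch}).

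Hence $p$ has a factor $q$, irreducible over $\C$, such that $q(y)=0$ and $\sigma(E\cap N(q))>0$. The real points of a complex analytic set of dimension at most $d-2$ have $\sigma$-measure zero. Applying this to the common zeros of $q$ and of the polynomial with conjugate coefficients, we see that $q$ may be taken real. Applying it to the common zeros of $q$ and $f$, we see that $f$ vanishes on the whole irreducible hypersurface $\{z\in\C^d:q(z)=0\}$.

Thus $E$ is covered by real parts of irreducible algebraic components of the complex zero set of $f$, of degree at most $m$. We count the components as in \cite[Section 11]{RUZ}. By Jensen's formula, the complex zero set of $f$ has volume $O(R^{2d-1})$ in the ball $\{|z|\le2R\}$. By Lelong's bound \cite[Theorem 2.23]{LG}, every component which meets $B_R$ has volume at least $cR^{2d-2}$ in this ball. So only $O(R)$ components meet $B_R$. By Lemma \ref{lCurv}, the points of $E\cap B_R$ which are not $k$-flat points of $N(f)$ can be covered by $O(R^{d-1})$ unit balls. \hfill$\Box$

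\section{Proof of Theorem \ref{tM}}

\subsection{Sufficiency}

Assume that $P$ is not an SS for $\B_\Omega$. We shall find a zonoid in $\ZZ(P)$ which fits into $\Omega$.

\smallskip
{\it Step 1. Some set $E'\in W(P)$ is covered by hyperplanes on which a non-zero function $g\in\B_\Omega$ vanishes.}

By Proposition \ref{pW}, a non-zero $f\in\B_\Omega$ vanishes on some $E\in W(P)$. Let $X_k$ be the sparse set from Lemma \ref{lFlat}. Apply Lemma \ref{lAv} to the sparse set $X_k+B_k$, with $\eps=1/k$. We get functions $g_k\in\B_{\Omega_{1/k}}$ and points $x_k$ such that
$$g_k|_{N(f)}=0,\qquad\|g_k\|_\infty=|g_k(x_k)|=1,\qquad\dist(x_k,X_k)\ge k .$$
Along a subsequence, $g_k(x_k+\cdot)\to g\in\B_\Omega$ with $|g(0)|=1$, and $E-x_k\to E'\in W(P)$.

Let $y\in E'$. Then $y=\lim(y_k-x_k)$ with $y_k\in E$, and $y_k\notin X_k$ for large $k$. So there are hyperplanes $H_k\ni y_k$ such that $H_k\cap B_k(y_k)$ lies within $1/k$ of $N(f)$. By Bernstein's inequality, $|g_k|\le C/k$ on this disc. Hence $g$ vanishes on any limit of the hyperplanes $H_k-x_k$, and such a limit passes through $y$.

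\smallskip
{\it Step 2. A limit at large scales.}

Let $\A$ be the family of all hyperplanes contained in $N(g)$. It is locally finite, since $N(g)$ has locally finite area. Let $\nu_R$ be the measure on $\Sp\times\R$ which has mass $1/(2R)$ at each of the points $\pm(u,a/R)$, for every $H(u,a)\in\A$. Given a measure $\nu$ on $\Sp\times\R$ and a weight $\chi$, let $Z(\nu,\chi)$ be the zonoid with support function
$$\theta\mapsto\frac12\int|\la u,\theta\ra|\Big(\int_{H(u,a)}\chi\,d\sigma\Big)d\nu(u,a).$$
By Theorem \ref{tZ}, for every $\eps>0$ the zonoid $Z(\nu_R,\chi)$ fits into $\Omega_\eps$ when $R$ is large. In particular, the measures $\nu_R$ are bounded on compact sets as $R\to\infty$. Choose $R'_j\to\infty$ so that $\nu_{R'_j}$ converges vaguely to a measure $\nu$. Then
\begin{equation}\label{fit}
Z(\nu,\chi)\mbox{ fits into }\Omega,\quad\mbox{for every weight }\chi .
\end{equation}

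\smallskip
{\it Step 3. Equidistribution near a Lebesgue point.}

Define a measure $V$ on $\R^d\times\Sp$ by
$$\int\Phi\,dV:=\int\Big(\int_{H(u,a)}\Phi(x,u)\,d\sigma(x)\Big)d\nu(u,a).$$
By (\ref{fit}), $\int\chi(x)\,dV\le C$ for every weight $\chi$, with $C$ depending only on $\Omega$. So the projection of $V$ to $\R^d$ has a bounded density, and $dV=d\mu_x(u)\,dx$ with measures $\mu_x$ of bounded mass. Let $x_0$ be a common Lebesgue point of the functions $x\mapsto\int\phi\,d\mu_x$, where $\phi$ runs over a countable dense subset of $C(\Sp)$. Put $\mu:=\mu_{x_0}$. Then, for every continuous compactly supported $\Phi$,
\begin{equation}\label{leb}
r^{-d}\int\Phi\Big(\frac{x-x_0}r,u\Big)dV\to\iint\Phi(x,u)\,dx\,d\mu(u),\quad r\to0 .
\end{equation}

First take $\Phi(x,u)=\chi(x)|\la u,\theta\ra|$. We see that $Z_\mu$ is the limit of the zonoids $Z(\nu,\chi_r(\cdot-x_0))$. By (\ref{fit}), it fits into $\Omega$.

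Next take
$$\Phi(x,u)=\varphi(u,\la x,u\ra)\,\beta\big(|x-\la x,u\ra u|\big),$$
where $\varphi$ and $\beta$ are continuous and compactly supported, and $\int_{\R^{d-1}}\beta(|z|)\,dz=1$. Then (\ref{leb}) becomes
$$\frac1r\int\varphi\Big(u,\frac{a-\la x_0,u\ra}r\Big)d\nu(u,a)\to\iint\varphi(u,a)\,da\,d\mu(u),\quad r\to0 .$$
By a diagonal argument, there are $r_n\to0$ and $j_n$ with $R_n:=r_nR'_{j_n}\to\infty$, such that this convergence holds, for all $\varphi$, with $r=r_n$ and with $\nu_{R'_{j_n}}$ in place of $\nu$.

Put $E_n:=E'-R'_{j_n}x_0$, and let $\A_n$ consist of the hyperplanes $H-R'_{j_n}x_0$, $H\in\A$, which meet $B_{R_n}$. By Step 1, they cover $E_n\cap B_{R_n}$. The limit measure gives no mass to $\{|a|=1\}$, so (\ref{equi}) holds. Thus $Z_\mu\in\ZZ(P)$. \hfill$\Box$

\subsection{Necessity}

Let $P$ be arbitrary, and suppose that $Z_\mu\in\ZZ(P)$ fits into $\Omega$. We may assume that $Z_\mu\subset\Omega$. With $R_n,E_n,\A_n$ as in Definition \ref{dZ}, put
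$$F_n(x):=\prod_{H(u,a)\in\A_n}2\sin\frac{\pi(\la x,u\ra-a)}{2R_n}.$$
This function vanishes on $E_n\cap B_{R_n}$. Its spectrum lies in the sum of the segments $[-u,u]/(4R_n)$. By (\ref{equi}) with $\varphi=|\la u,\theta\ra|$, these sums converge to $Z_\mu$.

The function $\ell(t):=\log|2\sin(\pi t/2)|$ is even, has period $2$, and has mean value zero. We have
$$U_n(x):=\frac1{R_n}\log|F_n(R_nx)|=\frac1{R_n}\sum_{H(u,a)\in\A_n}\ell\Big(\la x,u\ra-\frac a{R_n}\Big).$$
We claim that, for every $L$ and every weight $\chi$,
\begin{equation}\label{U}
\sup_n\sup_{\R^d}U_n<\infty,\qquad\limsup_{n\to\infty}\sup_{B_L}U_n\le0,\qquad\int\chi\,U_n\to0 .
\end{equation}
The first relation holds since $\#\A_n=O(R_n)$. For the second, replace $\ell$ by its continuous majorant $\ell_M:=\max(\ell,-M)$. The resulting sums are equicontinuous in $x$. By (\ref{equi}), they converge to $\mu(\Sp)\int_{-1}^1\ell_M$, uniformly on $B_L$. This constant tends to zero as $M\to\infty$. For the third, apply (\ref{equi}) to the continuous function $\varphi(u,a)=\int\chi(x)\,\ell(\la x,u\ra-a)\,dx$, whose integral over $a\in[-1,1]$ is zero.

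Fix a Schwartz function $\psi$ with compact spectrum such that $|\psi|\ge1$ near the origin and $|\psi|\le1/e$ outside $B_1$. Given $\eps>0$, choose $\eta>0$ so small that
$$G_n(x):=F_n(x)\,\psi(x/R_n)^{\lceil\eta R_n\rceil}$$
belongs to $\B_{\Omega_\eps}$ for large $n$. The third relation in (\ref{U}), with $\chi$ supported where $|\psi|\ge1$, gives
$$\log\|G_n\|_\infty\ge-o(R_n).$$
For $|x|>1$ we have
$$R_n^{-1}\log|G_n(R_nx)|\le U_n(x)+\eta\log|\psi(x)| .$$
Since $\psi$ tends to zero at infinity, the first two relations in (\ref{U}) show that the right-hand side is at most $-\eta/2$ for all $|x|>1$, provided $n$ is large. As $G_n$ vanishes on $E_n\cap B_{R_n}$, we get $\sup_{E_n}|G_n|\le e^{-\eta R_n/2}$.

By (\ref{usc}), there are points $x_n$ such that
$$\sup_{P-x_n}|G_n|\le2e^{-\eta R_n/2}=o(\|G_n\|_\infty).$$
So $P$ is not an SS for $\B_{\Omega_\eps}$. Since $\eps$ is arbitrary, Proposition \ref{pW} completes the proof. \hfill$\Box$

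\subsection{Proof of Corollary \ref{cM}}

(i) The set is of type (A). It suffices to show that $Z\in\ZZ(P)$ and that every member of $\ZZ(P)$ contains $Z$.

Every $E\in W(P)$ has the same form as $P$, with sets $\La_j'\in W(\La_j)$ in place of $\La_j$. Any interval of length $r$ contains at least $(D^-(\La_j)-o(1))r$ points of $\La'_j$, uniformly in $\La'_j$ and in the interval. A finite family which covers $E_n\cap B_{R_n}$ contains every hyperplane of $E_n$ that meets the interior of the ball. So (\ref{equi}) with $\varphi=|\la u,\theta\ra|$ gives $Z_\mu\supset Z$.

Conversely, choose intervals $I_{j,n}$ of length $2n$ with $\#(\La_j\cap I_{j,n})/(2n)\to D^-(\La_j)$. In the case of uniform densities, take $I_{j,n}=[-n,n]$. By the lower bound above, applied to subintervals, the points of $\La_j\cap I_{j,n}$ are asymptotically equidistributed in $I_{j,n}$. Under either assumption, there is $x_n$ such that $\la x_n,u_j\ra$ is the center of $I_{j,n}$ for all $j$. The sets $E_n=P-x_n$, with $R_n=n$, show that $Z\in\ZZ(P)$.

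(ii) The set is of type (C). If $P+B_r\ne\R^d$ for all $r$, then $\emptyset\in W(P)$, so $\{0\}\in\ZZ(P)$. Otherwise, for large $R$ and every $E\in W(P)$, the set $E\cap B_R$ contains a whole sphere. A sphere cannot be covered by finitely many hyperplanes, so $\ZZ(P)=\emptyset$. \hfill$\Box$

\section{Proof of Theorem \ref{tS}}

(i) We follow the compactness argument of \cite{JM}, with Theorem \ref{tZ} as the estimate of the zero set. The quantity $\Delta$ is monotone, translation invariant and homogeneous of degree one. So we can fix $\eps>0$ with $D^-_\sigma(\Gamma)>\kappa\Delta(\Omega_{2\eps})$. It suffices to show that, for $1\le p\le\infty$,
$$\|f\|_\infty\le C\|f\|_{L^p(\Gamma,\sigma)},\quad f\in\B_{\Omega_\eps}.$$
Indeed, for $p=\infty$ this makes $\Gamma$ an SS. For $p<\infty$ it is (\ref{infp}), which implies (\ref{mobile}) as in Section 6.

If the inequality fails, there are $f_n\in\B_{\Omega_\eps}$ and $x_n$ such that $\|f_n\|_\infty=1$, $|f_n(x_n)|\ge1/2$ and $\|f_n\|_{L^p(\Gamma,\sigma)}\to0$. Along a subsequence, $f_n(x_n+\cdot)\to f\not\equiv0$, and the restrictions of $\sigma$ to $\Gamma-x_n$ converge vaguely to a measure $\lambda$. This measure is carried by $N(f)$. It satisfies $\lambda(B_r(x))\le(\kappa+o(1))\,\omega_{d-1}r^{d-1}$ as $r\to0$, uniformly in $x$. Hence $\lambda\le\kappa\,\sigma|_{N(f)}$.

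We also have $\liminf_{R\to\infty}\lambda(B_R)/(\omega_dR^d)\ge D^-_\sigma(\Gamma)$. So, for a radially non-increasing weight $\chi$,
$$\liminf_{R\to\infty}\int_{N(f)}\chi_R\,d\sigma\ge D^-_\sigma(\Gamma)/\kappa>\Delta(\Omega_{2\eps}).$$
The integral on the left is the mass of a measure which generates the zonoid in Theorem \ref{tZ}. For large $R$, this zonoid fits into $\Omega_{2\eps}$. This contradicts the definition of $\Delta$.

\smallskip
(ii) The construction is of the same kind as those in \cite{JM,JMV}. Approximate a maximizing measure in the definition of $\Delta(\Omega)$ by a discrete one, and multiply it by a number slightly less than one. We obtain pairwise non-parallel unit vectors $u_j$ and numbers $\tau_j>0$ such that $\sum\tau_j>\Delta(\Omega)-\delta$ and $\sum\tau_j[-u_j/2,u_j/2]$ fits into the interior of $\Omega$. Multiplying $\prod_j\sin(\pi\tau_j\la x,u_j\ra)$ by a suitable Schwartz function, we get a non-zero Schwartz function with spectrum in $\Omega$. It vanishes on the hyperplanes $H(u_j,l/\tau_j)$, $l\in\Z$.

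Remove from each of these hyperplanes the points at distance less than $\eta$ from another one. The remaining set $\Gamma$ is closed and $1$-regular, and $D^-_\sigma(\Gamma)\ge\sum\tau_j-O(\eta)$. It remains to take $\eta$ small. \hfill$\Box$

\end{document}
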